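\documentclass[12pt]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks

\title[Ozawa's inequality for universal non-lattices]{A short proof of Ozawa's substitute for property (T) for universal non-lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\IE}{\mathbb E}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\bH}{\mathbf H}
\newcommand{\Ga}{\Gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Adj}{Adj}
\DeclareMathOperator{\Op}{Op}

\begin{document}
\begin{abstract}
Ozawa proved that, for a finitely generated commutative rng $\mathcal R$ and large $n$,
the square of the Laplacian of $\mathrm{EL}_n(\mathcal R)$ dominates a multiple of the
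Laplacian $\Delta^{(2)}$ built from products of two generators of $\mathcal R$.
His proof uses spectral analysis in the rotation $\mathrm C^*$-algebras.
We give a short algebraic proof, based on averaging over many commuting Heisenberg pairs.
It provides explicit constants and an exact sum of squares in the real group algebra.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the sum of squares approach to Kazhdan's property (T) and
its extension in \cite{oz} to certain groups that are not Kazhdan.
For a group $\Ga$, equip $\IR[\Ga]$ with the involution $g^*=g^{-1}$ and let
$\Sigma^2\IR[\Ga]$ be the cone of finite sums of elements $\xi^*\xi$.
By \cite{ncrag}, property (T) for a finitely generated group with Laplacian $\Delta$
amounts to $\Delta^2-\ve\Delta\in\Sigma^2\IR[\Ga]$ for some $\ve>0$.

The universal lattices $\EL_n(\IZ[t_1,\ldots,t_d])$, $n\geq3$, are Kazhdan by work of
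Shalom and Vaserstein (\cite{shalom,vaserstein}) and of Ershov and Jaikin-Zapirain (\cite{ej}).
Following \cite{oz}, let $\cR=\IZ\langle t_1,\ldots,t_d\rangle$ be the ideal of
$\IZ[t_1,\ldots,t_d]$ generated by the variables. It is a commutative \emph{rng},
that is, a ring in which no identity is required.
For $i\neq j$ and $u\in\cR$, let $e_{i,j}(u)$ be the $n\times n$ identity matrix with
$u$ added in position $(i,j)$. These matrices generate the group $\EL_n(\cR)$.
This group maps onto $\IZ$, so it is not Kazhdan.
Ozawa discovered that $\Delta^2$ nevertheless controls the elementary matrices
$e_{i,j}(t_rt_s)$. We prove his theorem in the following form.

\begin{mainthm}
Let $d\geq1$, $\cR=\IZ\langle t_1,\ldots,t_d\rangle$, and $n\geq 2d+160$. Put
\begin{align*}
\Delta&:=\sum_{i\neq j}\sum_{r=1}^d (1-e_{i,j}(t_r))^*(1-e_{i,j}(t_r)),\\
\Delta^{(2)}&:=\sum_{i\neq j}\sum_{r,s=1}^d (1-e_{i,j}(t_rt_s))^*(1-e_{i,j}(t_rt_s)).
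\end{align*}
Then
\[
\Delta^2-\frac n9\,\Delta^{(2)}\in\Sigma^2\IR[\EL_n(\cR)].
\]
\end{mainthm}

The Main Theorem of \cite{oz} asserts that, for some $n_0$ and $\ve>0$ depending on $d$
and all $n\geq n_0$, the element $\Delta^2-n\ve\Delta^{(2)}$ lies in the archimedean closure
\[
\overline{\Sigma^2\IR[\Ga]}=\{\xi : \xi+\delta\in\Sigma^2\IR[\Ga]\mbox{ for all }\delta>0\},
\qquad \Ga=\EL_n(\cR).
\]
We thus recover it with $n_0=2d+160$ and $\ve=1/9$, and without the closure.
The closure is described as indispensable in \cite{oz}; we address this point in
Section~\ref{sec:closure}. Ozawa's conjecture that $n_0=3$ suffices is not settled here,
and our $n_0$ still depends on $d$.

The outer frame of the proof is not new. The decomposition of $\Delta^2$ and its
symmetrization are due to Kaluba, Kielak, and Nowak (\cite{kkn}). The reduction to an
inequality in a higher-dimensional Heisenberg group, including the way commutativity
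of $\cR$ is used, is Ozawa's. He proves such an inequality for three Heisenberg pairs by
passing to the rotation $\mathrm C^*$-algebras. There, small angles are handled with
the estimates of Boca and Zaharescu (\cite{bz}) for almost Mathieu operators, and the other
angles by a separate argument with spectral projections.

Our contribution is to replace all of this analysis by Lemma~\ref{lem:average}.
We start from an identity that appears as a side remark in \cite[Section 4]{oz}.
It contains an error term of indefinite sign. Once that term is averaged over many
pairs, the Cauchy--Schwarz inequality bounds its square, up to a small remainder,
by products of Laplacians on disjoint sets of indices. Such products are abundant
in $\Delta^2$. Their abundance is also exploited in the recent
ultralimit argument of Sauer and Schesler (\cite{ss}), which builds on work of Nitsche
and reproves property (T) for $\EL_n$ over finitely generated unital rings when $n$ is large.
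The proof below uses no representation theory and does not depend on any of the cited results.

\section{Preliminary}\label{sec:prelim}

For $\xi,\eta\in\IR[\Ga]$, put $|\xi|^2:=\xi^*\xi$ and write $\xi\preceq\eta$ when
$\eta-\xi\in\Sigma^2\IR[\Ga]$. For $g\in\Ga$, one has $|g\xi|^2=|\xi|^2$ and
\[
|1-g|^2=|1-g^*|^2=2-g-g^*=4-|1+g|^2.
\]
Expanding $|\xi-\eta|^2\succeq0$ gives the Cauchy--Schwarz inequality
\begin{equation}\label{eq:cs}
\xi^*\eta+\eta^*\xi\preceq|\xi|^2+|\eta|^2,
\end{equation}
and therefore
\begin{equation}\label{eq:cs2}
|\xi_1+\cdots+\xi_p|^2\preceq p\,(|\xi_1|^2+\cdots+|\xi_p|^2).
\end{equation}
If $\xi$ and $\eta$ are supported on subgroups that commute with each other, then
$|\xi|^2|\eta|^2=|\xi\eta|^2$. Hence a product of sums of squares coming from mutually commuting
subgroups is again a sum of squares. We multiply inequalities only in this situation.

\section{Proof of Main Theorem, Prelude}\label{sec:prelude}

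We will use the following relations in $\EL_n(\cR)$:
\begin{itemize}
\item $e_{i,j}(u)e_{j,k}(v)=e_{i,k}(uv)e_{j,k}(v)e_{i,j}(u)$ for distinct $i,j,k$;
\item $e_{i,j}(u)$ commutes with $e_{k,l}(v)$ whenever $j\neq k$ and $i\neq l$.
\end{itemize}
Put $E_{i,j}(u):=|1-e_{i,j}(u)|^2$ and
\[
F_{i,j}:=\sum_r E_{i,j}(t_r),\qquad F^{(2)}_{i,j}:=\sum_{r,s}E_{i,j}(t_rt_s).
\]
As in \cite{kkn}, we square $\Delta=\sum_{i<j}(F_{i,j}+F_{j,i})$ and sort the products
according to whether the two pairs of indices have two, one, or no elements in common.
This gives $\Delta^2=\Sq+\Adj+\Op$, where
\begin{align*}
\Sq&=\sum_{i<j}(F_{i,j}+F_{j,i})^2\succeq0,\\
\Adj&=\sum_{i,j,k\ \mathrm{distinct}}(F_{i,j}+F_{j,i})(F_{j,k}+F_{k,j}),\\
\Op&=\sum_{i,j,k,l\ \mathrm{distinct}}F_{i,j}F_{k,l}.
\end{align*}

Conjugation by permutation matrices defines an action of $\Sym(n)$ on $\IR[\EL_n(\cR)]$.
Let $\IE$ be the average over this action. It preserves $\preceq$. Put
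\begin{align*}
\alpha&:=\IE(F_{1,2}F_{2,3}+F_{2,3}F_{1,2}+F_{1,2}F_{1,3}+F_{2,1}F_{3,1}),\\
\omega&:=\IE(F_{1,2}F_{3,4})\succeq0.
\end{align*}
Counting tuples of distinct indices, we find $\Delta^{(2)}=n(n-1)\,\IE(F^{(2)}_{1,2})$ and
\[
\Delta^2\succeq\Adj+\Op=n(n-1)(n-2)\bigl(\alpha+(n-3)\omega\bigr).
\]
We will show that
\begin{equation}\label{eq:goal}
\alpha+(2d+40)\,\omega\succeq\frac18\,\IE(F^{(2)}_{1,2})\qquad\mbox{for } n\geq162.
\end{equation}
This is enough. Indeed, if $n\geq2d+160$, then $n\geq162$ and $n-3\geq2d+40$, so that
\[
\Delta^2\succeq\frac{n-2}{8}\,\Delta^{(2)}\succeq\frac n9\,\Delta^{(2)}.
\]

\section{The Heisenberg group and averaging}\label{sec:heisenberg}

Fix an element $z$ of a group $\Ga$. We call $(x,y)\in\Ga\times\Ga$ a
\emph{Heisenberg pair} if $x$ and $y$ commute with $z$ and $xy=zyx$.
For such a pair, put $a:=1-x$, $b:=1-y$, and
\begin{gather*}
X:=|a|^2,\qquad Y:=|b|^2,\qquad Z:=|1-z|^2,\\
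A:=XY+YX,\qquad N:=X+Y,\qquad T:=1-\tfrac12N,\\
D:=|ab|^2+|a^*b^*|^2+|ba|^2+|b^*a^*|^2.
\end{gather*}
Part (iii) of the next lemma is a rewriting of Ozawa's identity mentioned in the introduction.

\begin{lem}\label{lem:pair}
Every Heisenberg pair satisfies
\begin{enumerate}
\item[(i)] $Z\preceq D$;
\item[(ii)] $2(1-z)T=z\,ba+z\,b^*a^*-ab-a^*b^*$;
\item[(iii)] $A=\frac12D-Z-ZT$.
\end{enumerate}
\end{lem}
\begin{proof}
The relation $xy=zyx$ gives
\[
ba-ab=yx(1-z)\quad\mbox{and}\quad z\,ba-ab=(1-z)(x+y-1).
\]
By \eqref{eq:cs2}, the first formula implies $Z\preceq2|ab|^2+2|ba|^2$.
Now $(x^*,y^*)$ is also a Heisenberg pair, for the same $z$.
Adding the last inequality for the two pairs proves (i), and adding the second
formula for the two pairs proves (ii).

Since $y^*xy=zx$ and $yxy^*=z^*x$, one has
\[
y^*Xy+yXy^*=4-(z+z^*)(x+x^*)=2X+Z(2-X).
\]
Together with $y+y^*=2-Y$, this yields
\begin{align*}
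|ab|^2+|a^*b^*|^2&=b^*Xb+bXb^*\\
&=2X-(y+y^*)X-X(y+y^*)+y^*Xy+yXy^*\\
&=A+Z(2-X).
\end{align*}
Exchanging $x$ and $y$ replaces $z$ by $z^*$ and leaves $A$ and $Z$ unchanged.
So $|ba|^2+|b^*a^*|^2=A+Z(2-Y)$. The sum of these two equations is
$D=2A+2Z(1+T)$, which is (iii).
\end{proof}

A \emph{Heisenberg family} is a finite family $(x_j,y_j)_j$ of Heisenberg pairs, all for
the same $z$, such that $x_j$ and $y_j$ commute with $x_k$ and $y_k$ whenever $j\neq k$.
If $\xi$ is one of the expressions $A,N,T,D,ab,\ldots$ above, then $\xi_j$ denotes its value
for the $j$-th pair. For a set $J$ of $m\geq1$ indices, put
\[
\xi_J:=\frac1m\sum_{j\in J}\xi_j
\qquad\mbox{and}\qquad
P_J:=\frac1{m^2}\sum_{j,k\in J,\ j\neq k}X_jY_k.
\]
The following estimate is the key step.

\begin{lem}\label{lem:average}
For a Heisenberg family indexed by a set $J$ of size $m$,
\[
ZT_J^2\preceq4P_J+\frac1mD_J.
\]
\end{lem}
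\begin{proof}
Consider the word $w=ab$. For $j\neq k$, the two middle factors of $w_j^*w_k$ commute, so
\[
w_j^*w_k=b_j^*a_j^*a_kb_k=b_j^*a_ka_j^*b_k=(a_k^*b_j)^*(a_j^*b_k).
\]
Thus \eqref{eq:cs} gives
\[
w_j^*w_k+w_k^*w_j\preceq|a_k^*b_j|^2+|a_j^*b_k|^2=X_kY_j+X_jY_k.
\]
Summing over unordered pairs $\{j,k\}$ and adding the diagonal terms, we get
\[
|w_J|^2\preceq P_J+\frac1{m^2}\sum_{j\in J}|w_j|^2.
\]
Only the commutation of letters with different indices was used, so the same bound holds for
$w=a^*b^*$, $ba$, and $b^*a^*$.
By Lemma~\ref{lem:pair}(ii), the element $2(1-z)T_J$ is the sum of these four averages $w_J$,
each multiplied by $z$ or $-1$. Hence \eqref{eq:cs2} with $p=4$ shows that
\[
ZT_J^2=|(1-z)T_J|^2\preceq\sum_w|w_J|^2\preceq4P_J+\frac1mD_J.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:heisenberg}
For a Heisenberg family indexed by $J\sqcup K$ with $|J|=|K|=80$,
\[
\frac12(A_J+A_K)+N_JN_K+20(P_J+P_K)\succeq\frac18Z.
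\]
\end{thm}
\begin{proof}
The elements $4-Z=|1+z|^2$, $N_J$, and $N_K$ are sums of squares from mutually commuting subgroups.
Therefore
\[
N_JN_K\succeq\tfrac14ZN_JN_K=Z(1-T_J)(1-T_K).
\]
Combining this with Lemma~\ref{lem:pair}(iii), we obtain
\[
\tfrac12(A_J+A_K)+N_JN_K\succeq\tfrac14(D_J+D_K)+Z\bigl(T_JT_K-\tfrac32T_J-\tfrac32T_K\bigr).
\]
As $T_J$ and $T_K$ are selfadjoint and commute, we may complete squares:
\begin{align*}
T_JT_K-\tfrac32T_J-\tfrac32T_K
&=\tfrac12(T_J+T_K)^2+\tfrac18(1-6T_J)^2+\tfrac18(1-6T_K)^2\\
&\qquad-\tfrac14-5(T_J^2+T_K^2).
\end{align*}
We multiply by $Z$, discard the first three terms, and apply Lemma~\ref{lem:average}:
\begin{align*}
\tfrac12(A_J+A_K)+N_JN_K
&\succeq\tfrac14(D_J+D_K)-\tfrac14Z-5Z(T_J^2+T_K^2)\\
&\succeq\bigl(\tfrac14-\tfrac5{80}\bigr)(D_J+D_K)-\tfrac14Z-20(P_J+P_K).
\end{align*}
Finally, $D_J+D_K\succeq2Z$ by Lemma~\ref{lem:pair}(i), and
$2(\frac14-\frac5{80})-\frac14=\frac18$.
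\end{proof}

\section{Proof of Main Theorem, Postlude}\label{sec:postlude}

It remains to prove \eqref{eq:goal}. Let $n\geq162$, $J:=\{2,\ldots,81\}$, and $K:=\{82,\ldots,161\}$.
For $r,s\in\{1,\ldots,d\}$, put $z:=e_{1,n}(t_rt_s)$ and
\[
(x_j,y_j):=\begin{cases}
(e_{1,j}(t_r),\,e_{j,n}(t_s))&\mbox{if } j\in J,\\
(e_{1,j}(t_s),\,e_{j,n}(t_r))&\mbox{if } j\in K.
\end{cases}
\]
This is a Heisenberg family, because $t_rt_s=t_st_r$.
We sum the inequality of Theorem~\ref{thm:heisenberg} over all $(r,s)$.
On the right, $\sum_{r,s}Z=F^{(2)}_{1,n}$. On the left,
\[
\sum_{r,s}A_j=F_{1,j}F_{j,n}+F_{j,n}F_{1,j}
\quad\mbox{and}\quad
\sum_{r,s}X_jY_k=F_{1,j}F_{k,n},
\]
where $j\neq k$ lie both in $J$ or both in $K$. For $j\in J$ and $k\in K$,
\begin{align*}
\sum_{r,s}N_jN_k
&=\sum_{r,s}\bigl(E_{1,j}(t_r)+E_{j,n}(t_s)\bigr)\bigl(E_{1,k}(t_s)+E_{k,n}(t_r)\bigr)\\
&=F_{1,j}F_{1,k}+F_{j,n}F_{k,n}\\
&\qquad+d\sum_r\bigl(E_{1,j}(t_r)E_{k,n}(t_r)+E_{j,n}(t_r)E_{1,k}(t_r)\bigr)\\
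&\preceq F_{1,j}F_{1,k}+F_{j,n}F_{k,n}+d\,(F_{1,j}F_{k,n}+F_{j,n}F_{1,k}),
\end{align*}
since the terms added in the last step are products of squares from commuting subgroups.
After applying $\IE$, these formulas give
\begin{align*}
\IE\sum_{r,s}\bigl(\tfrac12(A_J+A_K)+N_JN_K\bigr)&\preceq\alpha+2d\,\omega,\\
\IE\sum_{r,s}20(P_J+P_K)&=40\cdot\tfrac{79}{80}\,\omega\preceq40\,\omega.
\end{align*}
Hence Theorem~\ref{thm:heisenberg} implies \eqref{eq:goal}, and Main Theorem follows.
\hspace{\fill}\qedsymbol

\section{Real group algebras and the archimedean closure}\label{sec:closure}

This section is not needed for the proof. It compares our result with the obstruction
in \cite[Section 6]{oz}; we refer to the arXiv version.

Let $\bH$ be the integral Heisenberg group on one pair $(x,y)$, so that its Laplacian is $N=X+Y$,
and let $I$ denote the augmentation ideal. Ozawa proves that there is no $R>0$ with
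$Z\preceq RN^2$ in $\IR[\bH]$. He does so by constructing a linear functional $\vp$ on $I^4/I^5$
with $\vp(|\xi|^2)\geq0$ for all $\xi\in I^2$ and $\vp(N^2)=0<\vp(Z)$.
That proposition is consistent with Main Theorem.
The necessity of the closure for $\EL_n(\cR)$, however, rests on a further remark, made without proof,
that the analogous statement holds in higher rank.

The obstruction in fact disappears as soon as there are two pairs. In the graded algebra
$\bigoplus_kI^k/I^{k+1}$ of a Heisenberg group on two or more pairs, the elements $a_j$ and $b_j$
of degree one and $c:=1-z$ of degree two are skew-adjoint, and $b_ja_j-a_jb_j=c$.
Consequently, modulo $I^5$,
\begin{align*}
|a_1a_2+b_1b_2|^2+|a_1b_2-b_1a_2|^2
&\equiv N_1N_2+(a_1b_1-b_1a_1)(a_2b_2-b_2a_2)\\
&\equiv N_1N_2-Z.
\end{align*}
So every linear functional $\vp$ on $I^4/I^5$ that is nonnegative on the squares $|\xi|^2$,
$\xi\in I^2$, satisfies
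\[
\vp\Bigl(\bigl(\sum_jN_j\bigr)^2\Bigr)\geq2\vp(N_1N_2)\geq2\vp(Z).
\]

\end{document}
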